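# A direct proof of the Day–Street theorem on star-autonomous morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day and Street's definition of quantum groupoid rests on the theorem that a strong monoidal morphism respecting star-autonomy is strong closed. We obtain this theorem, with a converse, from one substitution in the axiom for a star-autonomous morphism and one application of the Yoneda lemma. Their enriched version and their characterization of groupoids, originally proved by separate calculations, become special cases.

## 1. Introduction

No statement in [DS] is labelled "Theorem". We take its main theorem to be Propositions 9.1 and 9.2, which justify its definitions of Hopf bialgebroid and quantum groupoid:

> Let $h:E\to A$ be a strong $*$-autonomous special opmorphism between $*$-autonomous pseudomonoids in an autonomous monoidal bicategory $\mathcal B$. If its right adjoint $g$ is strong monoidal, then $g$ is strong closed, and the functor $\mathcal B(I,g)$ is strong monoidal and strong closed.

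We also prove its companions in [DS]: Propositions 7.5, 10.1 and 10.2, and the conclusion of §11. Numbering refers to the arXiv version. We use the definitions of [DS], but none of its lemmas or propositions.

### Previous proofs

The only argument I know in this generality is Day and Street's. They use the forms to rotate the monoidal condition into the closed one, through a chain of seven isomorphisms. Two steps are left out.

- The chain uses a 2-cell $\tau^r$ whose invertibility is asserted without proof.
- The chain yields *some* isomorphism between the relevant 1-cells, whereas strong closedness requires a *specified* 2-cell to be invertible.

The second step is not automatic. Section 5 gives an example in which the whole chain exists and the conclusion is false.

For bialgebroids over rings there is another route. Böhm and Szlachányi [BS, §4] translate the definition into axioms for a bijective antipode, and deduce that it is a special case of Schauenburg's $\times_R$-Hopf algebras [Sch]. In related work, Chikhladze, Lack and Street [CLS] characterize strong coclosedness by fusion cells, and Demirdilek [De] studies duality-preserving functors between ordinary $*$-autonomous categories.

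### What is new

The simplification is that no isomorphism has to be constructed and then identified. The axiom defining a $*$-autonomous morphism, evaluated at $(x,ga,gb)$, already says that the specified closedness cell and the monoidal constraint agree up to isomorphisms, once the forms are applied. Since the argument concerns the specified cell, each application reduces to reading off what that cell is.

| Result | Earlier argument | Here |
|---|---|---|
| Strong closedness | Seven isomorphisms, plus the two omitted steps | One substitution and one Yoneda square |
| Enriched version | A coend criterion and a nine-step calculation | A special case |
| Hopf implies groupoid | A separate calculation with the star operation | The cell is composition with an arrow |
| Bijectivity of the Galois map | Passage through an antipode | The cell is the Galois map |

The same identity gives a converse that is not in [DS]. The idea of rotating by the forms remains Day and Street's, and I do not claim a different mechanism. The central computation is about as long as their displayed chain, but it replaces both that chain and the missing identification.

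## 2. Definitions and statement

Let $\mathcal B$ be a monoidal bicategory with unit $I$. We suppress its coherence constraints, as permitted by [GPS].

Let $(E,p,j)$ be a pseudomonoid and let $\sigma:E\otimes E\to I$ be a 1-cell. For 1-cells $x:X\to E$ and $y:Y\to E$ with **arbitrary** domains, write
$$x\cdot y=p(x\otimes y),\qquad \langle x,y\rangle=\sigma(x\otimes y).$$
Both expressions are functors of $(x,y)$.

Whiskering a 2-cell between 1-cells out of $E\otimes E$ with $x\otimes y$ gives its *component* at $(x,y)$. Components are natural in $x$ and $y$, and the component at $(1,1)$ is the 2-cell itself. We use the same convention for other tensor products. Thus every calculation below takes place in an ordinary hom-category of $\mathcal B$. The symbol $\circ$ denotes composition of 2-cells.

A *form* on $E$ is such a $\sigma$ together with an invertible 2-cell
$$\gamma:\langle x\cdot y,z\rangle\to\langle x,y\cdot z\rangle .$$
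Call it *non-degenerate* if, for all $X$ and $Y$, the functors
$$\langle -,1\rangle:\mathcal B(X,E)\to\mathcal B(X\otimes E,I),\qquad
\langle 1,-\rangle:\mathcal B(Y,E)\to\mathcal B(E\otimes Y,I)$$
are equivalences.

The form of a $*$-autonomous pseudomonoid in [DS] has this property. Its transpose $E\to E^\circ$ is by definition an equivalence, so $\sigma$ is the counit of a biduality. We do not need the further requirements of [DS] that the forms be representable and that $h$ be special.

Let $h:E\to A$ be an opmonoidal morphism of pseudomonoids, with constraint $\psi_{x,y}:h(x\cdot y)\to hx\cdot hy$. Suppose $h\dashv g$, with unit $\eta$ and counit $\varepsilon$. Then $g$ is monoidal, and its binary constraint $\phi_{a,b}:ga\cdot gb\to g(a\cdot b)$ is defined by
$$\varepsilon_{a\cdot b}\circ h\phi_{a,b}=(\varepsilon_a\cdot\varepsilon_b)\circ\psi_{ga,gb}.\tag{1}$$
It is *strong monoidal* if $\phi$ and its unit constraint are invertible. It is *strong closed* if the two cells
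$$\begin{aligned}
\phi^\ell_{x,a}&=(hx\cdot\varepsilon_a)\circ\psi_{x,ga}:\ h(x\cdot ga)\to hx\cdot a,\\
\phi^r_{a,x}&=(\varepsilon_a\cdot hx)\circ\psi_{ga,x}:\ h(ga\cdot x)\to a\cdot hx
\end{aligned}$$
are invertible. These are the mates of $\phi$ used in [DS]. Indeed, by (1) and a triangle identity, the adjunct of $\phi^\ell_{x,a}$ is
$$\phi_{hx,a}\circ(\eta_x\cdot ga):\ x\cdot ga\to g(hx\cdot a),\tag{2}$$
and similarly for $\phi^r$.

Now let $E$ and $A$ carry forms. The morphism $h$ is *$*$-autonomous* when it is equipped with a 2-cell $\tau_{x,y}:\langle x,y\rangle\to\langle hx,hy\rangle$ satisfying
$$\gamma\circ\langle\psi_{x,y},hz\rangle\circ\tau_{x\cdot y,z}
=\langle hx,\psi_{y,z}\rangle\circ\tau_{x,y\cdot z}\circ\gamma .\tag{A}$$
The text of [DS] calls $\tau$ an isomorphism. We allow any 2-cell, which covers that reading and is needed already for groups.

The mates of $\tau$ are
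$$\begin{aligned}
\tau^\ell_{a,y}&=\langle\varepsilon_a,hy\rangle\circ\tau_{ga,y}:\ \langle ga,y\rangle\to\langle a,hy\rangle,\\
\tau^r_{x,b}&=\langle hx,\varepsilon_b\rangle\circ\tau_{x,gb}:\ \langle x,gb\rangle\to\langle hx,b\rangle .
\end{aligned}$$
The morphism $h$ is *strong $*$-autonomous* if $\tau^\ell$ is invertible.

**Theorem.** *Let $E$ and $A$ be pseudomonoids with non-degenerate forms in any monoidal bicategory. Let $h:E\to A$ be strong $*$-autonomous, with right adjoint $g$.*

1. *If one of $\phi,\phi^\ell,\phi^r$ is invertible, then all three are.*
2. *If $g$ is strong monoidal, then $g$ is strong closed. Moreover, $\mathcal B(I,g)$ is strong monoidal and preserves every left or right internal hom that exists in $\mathcal B(I,A)$.*

## 3. Proof

**Step 1: $\tau^r$ is invertible.** For $y:Y\to E$ and $b:Y\to A$, consider the square
$$\begin{array}{ccc}
\operatorname{Hom}(\langle1,hy\rangle,\langle1,b\rangle)&\xrightarrow{\ \cong\ }&\operatorname{Hom}(\langle1,y\rangle,\langle1,gb\rangle)\\[2pt]
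{\scriptstyle -\circ\tau^\ell}\big\downarrow&&\big\downarrow{\scriptstyle\tau^r\circ-}\\[2pt]
\operatorname{Hom}(\langle g,y\rangle,\langle1,b\rangle)&\xrightarrow{\ \cong\ }&\operatorname{Hom}(\langle1,y\rangle,\langle h,b\rangle).
\end{array}$$
The top is the adjunction bijection $\operatorname{Hom}(hy,b)\cong\operatorname{Hom}(y,gb)$, transported by non-degeneracy. The bottom is the mate bijection: whisker with $h\otimes Y$ and precompose with $\langle\eta,y\rangle$.

For $f:hy\to b$, both paths send $\langle1,f\rangle$ to $\langle h,f\rangle\circ\tau_{1,y}$, by naturality of $\tau$ and a triangle identity. The left side is bijective, so the right side is too. Every 1-cell $E\otimes Y\to I$ is isomorphic to some $\langle1,y\rangle$, so $\tau^r_{1,b}$ is invertible by the Yoneda lemma. Take $b=1_A$.

**Step 2: the substitution.** Evaluate (A) at $(x,ga,gb)$ and compose with $\langle hx,\varepsilon_a\cdot\varepsilon_b\rangle$. By naturality of $\gamma$ on the left and (1) on the right, the result is
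$$\gamma\circ\langle\phi^\ell_{x,a},\varepsilon_b\rangle\circ\tau_{x\cdot ga,\,gb}
=\langle hx,\varepsilon_{a\cdot b}\circ h\phi_{a,b}\rangle\circ\tau_{x,\,ga\cdot gb}\circ\gamma .$$
By naturality of $\tau$ and the definition of $\tau^r$, this reads
$$\boxed{\ \gamma\circ\langle\phi^\ell_{x,a},b\rangle\circ\tau^r_{x\cdot ga,\,b}
=\tau^r_{x,\,a\cdot b}\circ\langle x,\phi_{a,b}\rangle\circ\gamma\ }$$

Take $x,a,b$ to be identities. Since $\gamma$ and $\tau^r$ are invertible, $\langle\phi^\ell,1\rangle$ is invertible exactly when $\langle1,\phi\rangle$ is. Equivalences reflect isomorphisms, so $\phi^\ell$ is invertible exactly when $\phi$ is.

The mirror substitution $(gb,ga,x)$ gives
$$\gamma\circ\tau^\ell_{b\cdot a,\,x}\circ\langle\phi_{b,a},x\rangle
=\langle b,\phi^r_{a,x}\rangle\circ\tau^\ell_{b,\,ga\cdot x}\circ\gamma ,$$
and hence the same conclusion for $\phi^r$. This proves part 1 and the first assertion of part 2.

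**Step 3: internal homs.** This step is standard; compare [W, Theorem 5.1]. The monoidal constraints of $\mathcal B(I,g)$ are components of those of $g$, so they are invertible.

Let $\mathrm{ev}:[a,c]\cdot a\to c$ exhibit a left internal hom in $\mathcal B(I,A)$. For $x:I\to E$, invertibility of $\phi^\ell$ gives
$$\operatorname{Hom}(x,g[a,c])\cong\operatorname{Hom}(hx\cdot a,c)\cong\operatorname{Hom}(h(x\cdot ga),c)\cong\operatorname{Hom}(x\cdot ga,gc).$$
By (2), the composite sends $u$ to $g(\mathrm{ev})\circ\phi\circ(u\cdot ga)$. Thus the canonical evaluation $g(\mathrm{ev})\circ\phi$ exhibits $g[a,c]$ as $[ga,gc]$. For right internal homs, use $\phi^r$. ∎

## 4. The special cases

In [DS], *basic data* consist of an object $R$ and a special opmorphism $h:R^\circ\otimes R\to A$ whose right adjoint is strong monoidal. The data are *Hopf* if $A$ is $*$-autonomous and $h$ is strong $*$-autonomous. A *quantum groupoid* is Hopf basic data in the bicategory of comodules with 2-cells reversed. The theorem therefore applies to every quantum groupoid.

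### Bialgebroids

Let $A$ be a Hopf bialgebroid over a $k$-algebra $R$. Here $\mathcal B$ is the bicategory of algebras and bimodules. The functor $\mathcal B(I,g)$ is restriction from $A$-modules to $R$-bimodules, with left adjoint $A\otimes_{R^e}-$. By the theorem, restriction is strong monoidal and strong closed, as asserted in [DS, §11].

By (2), $\phi^\ell_{X,M}$ is the $A$-linear extension of $x\otimes m\mapsto(1\otimes x)\otimes m$, namely
$$a\otimes(x\otimes m)\longmapsto(a_{(1)}\otimes x)\otimes a_{(2)}m .$$
For $X=R^e$ and $M=A$ this is Schauenburg's Galois map $a\otimes b\mapsto a_{(1)}\otimes a_{(2)}b$, which is therefore bijective.

### Enriched categories

**Corollary 1** ([DS, 7.5]). *Let $H:\mathcal E\to\mathcal A$ be a strong $*$-autonomous promonoidal $\mathcal V$-functor. If restriction $[H,1]:[\mathcal A,\mathcal V]\to[\mathcal E,\mathcal V]$ is strong monoidal, then it is strong closed.*

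*Proof.* In $\mathcal V$-Mod take $h=\mathcal A(H-,-)$ and $g=\mathcal A(-,H-)$. Composition with $g$ is $[H,1]$. The forms are $\mathcal E(-,S_\ell-)$ and $\mathcal A(-,S_\ell-)$, where $S_\ell$ is the star operation.

The given isomorphism $HS_\ell\to S_\ell H$ defines
$$\tau:\mathcal E(U,S_\ell V)\to\mathcal A(HU,HS_\ell V)\to\mathcal A(HU,S_\ell HV).$$
Under the Yoneda isomorphisms, (A) is the diagram defining a $*$-autonomous functor in [DS, §7], and $\tau^\ell$ is the isomorphism $\mathcal A(B,HS_\ell V)\to\mathcal A(B,S_\ell HV)$.

The entries of $\phi$ are the binary constraints of $[H,1]$ at representables, and the unit constraints of $g$ and $[H,1]$ coincide. So $g$ is strong monoidal and the theorem applies. ∎

### Ordinary groupoids

Let $\mathcal B=\mathrm{Mat}(\mathrm{Set})^{co}$. Its special morphisms $h$ are the transposes of graphs of functions $g$. A 1-cell $1\to A$ is a set over $A$. We write 2-cells in their $\mathrm{Mat}(\mathrm{Set})$ direction, opposite to that of Section 2, and compose arrows from left to right.

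**Corollary 2** ([DS, 10.1 and 10.2]). *Basic data in $\mathcal B$ amount to small categories. The data admit a Hopf structure exactly when the category is a groupoid.*

*Proof.* Basic data consist of a pseudomonoid $A$ and a strong monoidal function $g=(s,t):A\to X\times X$. In $X\times X$, the product $(u,v)\cdot(v',w)$ is $(u,w)$ if $v=v'$ and is empty otherwise. The unit is the diagonal.

Composition with $g$ does not change the underlying set of a set over $A$. Strong monoidality therefore says two things:

- $a\cdot b$ is a single arrow $sa\to tb$ if $ta=sb$, and is empty otherwise;
- $j$ consists of one loop at each object.

The associativity and unit constraints then exist exactly when the category laws hold. They are unique and coherent, because all matrix entries involved have at most one element. This proves the first assertion. Note that $h(u,v)$ is the hom-set $A(u,v)\subseteq A$.

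Suppose the data are Hopf, and let $a:v\to w$. The component of $\phi^\ell$ at $((u,v),a)$ is a map over $A$ from the family $(ca)_{c\in A(u,v)}$ to the subset $A(u,w)$. It can only be
$$A(u,v)\to A(u,w),\qquad c\mapsto ca .$$
By the theorem it is bijective for every $u$, so $a$ is invertible.

Conversely, in a groupoid let $\langle a,b\rangle$ be a singleton if $b=a^{-1}$, and empty otherwise. This is a permutation matrix, so it is non-degenerate and representable. Both $\langle a\cdot b,c\rangle$ and $\langle a,b\cdot c\rangle$ express that $abc$ is an identity, which gives $\gamma$. For the chaotic groupoid $X\times X$, this construction gives the canonical form.

The set $\langle h(u,v),h(u',v')\rangle$ is empty unless $(u',v')=(v,u)$. It therefore has a unique map $\tau$ to $\langle(u,v),(u',v')\rangle$. Axiom (A) holds because it compares maps into sets with at most one element. Finally, the source and target of $\tau^\ell_{a,(u,v)}$ are both singletons if $a:v\to u$, and both empty otherwise. So $\tau^\ell$ is invertible. ∎

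## 5. A chain of isomorphisms does not suffice

The chain in [DS, 9.2] uses only $\gamma$, $\phi$ and the existence of an isomorphism $\langle1,g\rangle\cong\langle h,1\rangle$. It does not invoke (A). The following example shows that these ingredients cannot prove the theorem. Nothing above depends on it.

**Proposition.** *There are basic data $h\dashv g$ between $*$-autonomous pseudomonoids such that $\langle g,1\rangle\cong\langle1,h\rangle$ and $\langle1,g\rangle\cong\langle h,1\rangle$, but $g$ is not strong closed.*

*Proof.* We use the $\mathbb C$-linear category of $\mathfrak{sl}_2$-crystals, which Etingof and Penneys [EP] use to separate weak rigidity from rigidity. We need the following standard facts; see [AS, §2.1].

- It is semisimple and monoidal, with simple objects $B_n$ for $n\ge0$ and unit $B_0$. The crystal $B_n$ has $n+1$ elements.
- The underlying set of a tensor product is the cartesian product. Hence the linear span $B\mapsto\mathbb CB$ is a strong monoidal functor.
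- $B_m\otimes B_n$ is the disjoint union of components $B_{m+n},B_{m+n-2},\dots,B_{|m-n|}$.

Let $\mathrm{Mat}(\mathrm{Vect})$ be the bicategory of sets and matrices of complex vector spaces. Put $\mathcal B=\mathrm{Mat}(\mathrm{Vect})^{co}$, with all left adjoints special.

The set $A=\mathbb N$ is a pseudomonoid with $p(m,n;l)=\operatorname{Hom}(B_l,B_m\otimes B_n)$. The associator makes $\sigma(m,n)=p(m,n;0)$ a form. This form is isomorphic to the identity matrix, so $A$ is $*$-autonomous. Let $E=I$, with its trivial form.

The matrix $g:A\to I$ with entries $\mathbb CB_n$ is strong monoidal. The matrix $h:I\to A$ with entries $(\mathbb CB_n)^*$ is its right adjoint in $\mathrm{Mat}(\mathrm{Vect})$, and hence its left adjoint in $\mathcal B$. Any choice of isomorphisms $\mathbb CB_n\cong(\mathbb CB_n)^*$ gives the two required isomorphisms.

In $\mathrm{Mat}(\mathrm{Vect})$, the component of $\phi^\ell$ at $B_1$ is the map
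$$\Big(\bigoplus_n(\mathbb CB_n)^*\otimes B_n\Big)\otimes B_1\longrightarrow h(\mathbb CB_1)$$
whose adjunct, by (2), contracts $(\mathbb CB_n)^*$ with $\mathbb CB_n$. Apply $\operatorname{Hom}(B_0,-)$. Only $n=1$ contributes, and the component $B_0\subseteq B_1\otimes B_1$ is a single pair $(u,v)$. We obtain
$$(\mathbb CB_1)^*\to\mathbb CB_1,\qquad \xi\mapsto\xi(u)\,v .$$
This is a map of rank one between spaces of dimension two. So $\phi^\ell$ is not invertible. ∎
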